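\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theoAlph}{Theorem}
\renewcommand{\thetheoAlph}{\Alph{theoAlph}}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathbf i}
\newcommand{\bv}{\mathbf v}
\newcommand{\br}{\mathbf r}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}

\title{A short construction of Gibbs measures for the five-vertex model in the quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorin and Korotkikh attached to each function from a certain analytic class a coherent system on a $p$--deformed Gelfand--Tsetlin graph, or equivalently a Gibbs measure for the five-vertex model in the quadrant. We give a short elementary proof of their theorem. The weights are written through one determinant, and both coherency and nonnegativity follow from operations on adjacent rows and columns. The same computation shortens the proof of their Central Limit Theorem. In addition, a second moment argument shows that all their hook-supported systems are extreme, which they proved for finitely many rows or finitely many columns.
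\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
We study random sequences of interlacing partitions whose Gibbs property is governed by a parameter $p\in[0,1)$. They arise both in representation theory and in statistical mechanics.

For $p=0$ these are the coherent systems on the nonnegative part of the Gelfand--Tsetlin graph, which encode characters of $U(\infty)$. The extreme systems are expressed through minors of totally nonnegative Toeplitz matrices, see \cite{Edr53,Voi76,BO12}. Nonnegativity of these minors is the easy half of the classical theory: one checks it for elementary factors and applies the Cauchy--Binet formula.

For $p>0$ the Schur polynomials are replaced by Grothendieck polynomials, which are partition functions of the five-vertex model and transition probabilities of TASEP \cite{MS13,IMS23}. Gorin and Korotkikh \cite{GK} identified the resulting coherent systems with Gibbs measures for the five-vertex model in the quadrant, and their main theorem constructs a large family of them. Their proof goes through the two-parameter dual Grothendieck functions. It uses the branching rule for these functions, a skew Cauchy identity, a parameter-shifting automorphism of the ring of symmetric functions, and a Jacobi--Trudi formula, with a separate reduction for generating functions vanishing at the origin.

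Our aim is to show that none of this is needed, and that the case $p>0$ is only slightly harder than the case $p=0$.

\subsection{Results and methods}
Let $\G_n$ be the set of integer tuples $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$. We write $G_\lambda$, $G_{\lambda/\mu}$ for the Grothendieck polynomials recalled in Section \ref{sec:notation}. A sequence of probability measures $M_n$ on $\G_n$, $n\ge0$, is a \emph{coherent system} if
\begin{equation}\label{coh}
\sum_{\lambda\in\G_{n+1}}M_{n+1}(\lambda)\frac{G_{\lambda/\mu}(1)\,G_\mu(1^n)}{G_\lambda(1^{n+1})}=M_n(\mu),\qquad \mu\in\G_n .
\end{equation}
Let $\calF$ consist of all uniform limits, on the disk $|z|\le1$, of finite products of the factors
\begin{equation}\label{factor}
\frac{1-x(z-1)}{1-y(z-1)},\qquad -1\le x\le\frac p{1-p},\quad y\ge0,\quad y\ge x .
\end{equation}
For $\Phi\in\calF$ the numbers $M_n^\Phi(\lambda)$ are determined by the identity of formal power series
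\begin{equation}\label{defM}
\sum_{\lambda\in\G_n}M_n^\Phi(\lambda)\frac{G_\lambda(z_1,\dots,z_n)}{G_\lambda(1^n)}=\Phi(z_1)\cdots\Phi(z_n).
\end{equation}
The following is the main theorem of \cite{GK}.

\begin{theoAlph}[Theorem \ref{thm:main} below]\label{A}
For every $\Phi\in\calF$, the numbers $M_n^\Phi(\lambda)$ form a coherent system.
\end{theoAlph}

The proof consists of two computations with the determinant
\[
D_\lambda(\Phi)=\det\left[\,[z^{\lambda_i}]\Bigl(\frac z{1-pz}\Bigr)^{i-j}\Phi(z)\right]_{i,j=1}^n ,
\]
where $[z^m]$ extracts a coefficient. Summing its rows over intervals gives $M_n^\Phi(\lambda)=G_\lambda(1^n)D_\lambda(\Phi)$, together with \eqref{coh}. Adding to each row a multiple of the next one shows that multiplying $\Phi$ by a factor \eqref{factor} preserves nonnegativity. The four inequalities in \eqref{factor} turn out to be the signs of the four numbers that appear in this row operation.

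The determinant itself is known. It is a form of the Jacobi--Trudi determinant for dual Grothendieck functions \cite{Yel17,AY20,HJKSS}. Similar determinants are transition probabilities of particle systems \cite{Sch97,War07,DW08,Joh10}, and telescoping inside them is a standard device in that literature. The reduction to a single factor is as in \cite{GK}. What we add is the direct treatment of the general factor \eqref{factor} in Proposition \ref{prop:factor}, which removes the need for the theory of symmetric functions.

\medskip

We also revisit the other two theorems in the introduction of \cite{GK}. They concern the systems $M_n^{\calA,\calB}=M_n^\Phi$ for
\begin{equation}\label{PhiAB}
\Phi(z)=\prod_{i=1}^k\frac{1-\frac p{1-p}(z-1)}{1-\alpha_i(z-1)}\prod_{i=1}^l\Bigl(1+\frac{\beta_i-p}{1-p}(z-1)\Bigr),
\end{equation}
where $\calA=(\alpha_1\ge\dots\ge\alpha_k>\frac p{1-p})$ and $\calB=(1\ge\beta_1\ge\dots\ge\beta_l>p)$.\footnote{In \cite{GK} the value $\beta_i=p$ is also allowed. Such a factor equals $1$, so it can be deleted without changing the measures. For the column asymptotics it has to be deleted: $\calA=\varnothing$, $\calB=(p)$ gives the empty diagram.} Let $s$ be the number of $\beta_i$ equal to $1$. The \emph{block GUE law} of a decreasing sequence is the joint law of the decreasingly ordered eigenvalues of independent GUE matrices, with one $m\times m$ matrix for each group of $m$ equal terms. Its density is \eqref{rho} below.

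\begin{theoAlph}[Theorem \ref{thm:clt} below]\label{B}
Let $\lambda$ have law $M_n^{\calA,\calB}$, and let $\lambda'$ be its transpose. Then $\lambda'_1=\dots=\lambda'_s=n$ almost surely. As $n\to\infty$, the vectors
\begin{equation}\label{vectors}
\left(\frac{\lambda_i-\alpha_in}{\sqrt{n\alpha_i(1+\alpha_i)}}\right)_{1\le i\le k}\qquad\text{and}\qquad
\left(\frac{\lambda'_i-\beta_in}{\sqrt{n\beta_i(1-\beta_i)}}\right)_{s<i\le l}
\end{equation}
converge in distribution to the block GUE laws of $\calA$ and of $(\beta_{s+1},\dots,\beta_l)$, respectively.
\end{theoAlph}

Here we keep the plan of \cite{GK}: a local limit theorem for the product of a contour integral and a determinant, and a coupling by strips. The saving is that one Fourier inversion covers rows, columns and the mixed case, with no contour deformations.

\begin{theoAlph}[Theorem \ref{thm:extreme} below]\label{C}
Every system $M_n^{\calA,\calB}$ is an extreme point of the set of coherent systems.
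\end{theoAlph}

In \cite{GK} this is deduced from the asymptotic analysis when $\calA$ or $\calB$ is empty, and the mixed case is left open. Our proof uses no asymptotics of $G_\lambda$. It is a variant of the de Finetti argument, which gives the independence of the systems $M^\Phi_n$ in \cite[Section 3.3]{GK} and extremality on another deformed graph in \cite[Section 10]{Ass23}. We apply it to likelihood ratios along a random path.

\subsection{Structure of the text}
Sections \ref{sec:det} and \ref{sec:main} contain the whole proof of Theorem \ref{A}. Section \ref{sec:asym} establishes a local limit theorem, and Section \ref{sec:finite} proves Theorems \ref{B} and \ref{C}. Section \ref{sec:open} lists what remains open.

\section{Grothendieck polynomials and a determinant}\label{sec:det}

\subsection{Basic notation}\label{sec:notation}
We put $\G_0=\{\varnothing\}$, $|\lambda|=\sum_i\lambda_i$, and $\lambda_i=0$ for $\lambda\in\G_n$, $i>n$. Throughout, $0^0=1$. For $\mu\in\G_n$ and $\lambda\in\G_{n+1}$ we write $\mu\preceq\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_n\ge\lambda_{n+1}$. In this case let
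\begin{equation}\label{Gone}
G_{\lambda/\mu}(t)=t^{|\lambda|-|\mu|}(1-pt)^{r(\lambda,\mu)},\qquad r(\lambda,\mu)=\#\{1\le i\le n:\lambda_{i+1}<\mu_i\},
\end{equation}
and otherwise let $G_{\lambda/\mu}=0$. The Grothendieck polynomials are given by $G_\varnothing=1$ and
\begin{equation}\label{branch}
G_\lambda(z_1,\dots,z_{n+1})=\sum_{\mu\in\G_n}G_{\lambda/\mu}(z_{n+1})\,G_\mu(z_1,\dots,z_n).
\end{equation}
These are the polynomials $G^{(0,-p)}_\lambda$ of \cite{GK}. By \cite[Proposition 8.8]{Yel17} they agree with the usual ratio of alternants, and so they are symmetric. We use the symmetry only in Section \ref{sec:extreme}.

Clearly $G_\lambda(1^n)>0$. Dropping the factors $1-pt$ shows that the lowest degree component of $G_\lambda$ is the Schur polynomial $s_\lambda$. Hence a formal series $\sum_{\lambda\in\G_n}c_\lambda G_\lambda$ determines its coefficients $c_\lambda$.

\subsection{The determinant}
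Let $\Phi$ be a power series. Set
\[
w=\frac z{1-pz},\qquad F_k(m)=[z^m]\,w^k\Phi(z),\qquad k,m\in\mathbb Z,
\]
using Laurent expansions at $0$. Since $w=z+pzw$,
\begin{equation}\label{rec}
F_k(m+1)=F_{k-1}(m)+pF_k(m),\qquad\text{and}\qquad F_k(m)=0\ \text{ for } m<k .
\end{equation}
For $\lambda\in\G_n$ put $D_\lambda(\Phi)=\det[F_{i-j}(\lambda_i)]_{i,j=1}^n$, with $D_\varnothing=1$. This is a polynomial in finitely many coefficients of $\Phi$.

\begin{prop}\label{prop:sum}
For $\mu\in\G_n$ we have, as formal series in $t$,
\begin{equation}\label{harm}
\sum_{\lambda\in\G_{n+1}}G_{\lambda/\mu}(t)\,D_\lambda(\Phi)=\Phi(t)\,D_\mu(\Phi).
\end{equation}
If the coefficients of $\Phi$ are absolutely summable, then \eqref{harm} also holds at $t=1$.
\end{prop}

\begin{proof}
Let $T_k(m)=\sum_{h\ge0}t^hF_k(m+h)$. In the second case this converges absolutely at $t=1$, because $w$ and $w^{-1}=z^{-1}-p$ have absolutely summable coefficients. We have $T_k(m)=F_k(m)+tT_k(m+1)$, and $T_k$ inherits the recurrence in \eqref{rec}. Therefore
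\begin{equation}\label{FT}
F_k(m)=(1-pt)T_k(m)-tT_{k-1}(m).
\end{equation}

In \eqref{harm} the parts of $\lambda$ range independently over $\lambda_1\ge\mu_1$ and $\mu_i\le\lambda_i\le\mu_{i-1}$, $2\le i\le n+1$. The weight \eqref{Gone} is a product over these parts, so we can sum each row of $D_\lambda$ separately. The first row becomes $T_{1-j}(\mu_1)$. For $i\ge2$, with $k=i-j$ and $d=\mu_{i-1}-\mu_i$, the entry $(i,j)$ becomes
\[
(1-pt)\bigl(T_k(\mu_i)-t^dT_k(\mu_{i-1})\bigr)+t^dF_k(\mu_{i-1})=(1-pt)T_{i-j}(\mu_i)-t^{d+1}T_{i-1-j}(\mu_{i-1}),
\]
by \eqref{FT}. Row operations remove the last term, and the sum equals $(1-pt)^n\det[T_{i-j}(\mu_i)]_{i,j=1}^{n+1}$.

Multiply the first $n$ columns by $1-pt$, and from each of them subtract $t$ times the original next column. By \eqref{FT} their entries become $F_{i-j}(\mu_i)$. Since $\mu_{n+1}=0$, the last row is now $(0,\dots,0,T_0(0))$, and $T_0(0)=\Phi(t)$.
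\end{proof}

\begin{cor}\label{cor:formula}
We have $M_n^\Phi(\lambda)=G_\lambda(1^n)D_\lambda(\Phi)$. Moreover, $D_\lambda(1)$ equals $1$ for $\lambda=(0,\dots,0)$ and $0$ otherwise.
\end{cor}

\begin{proof}
Induction on $n$, using \eqref{branch} and \eqref{harm}, gives $\sum_{\lambda\in\G_n}D_\lambda(\Phi)G_\lambda(z_1,\dots,z_n)=\prod_i\Phi(z_i)$. Compare this with \eqref{defM}. For the second claim take $\Phi=1=G_{(0,\dots,0)}$.
\end{proof}

\section{Coherent systems}\label{sec:main}

\subsection{Multiplication by one factor}
Consider a series of the form
\[
\phi(z)=\sum_{m\ge0}\phi_mz^m=\phi_0+\frac{\phi_1z}{1-bz},\qquad\text{and put}\qquad\kappa=\phi_1+(p-b)\phi_0 .
\]

\begin{prop}\label{prop:factor}
For every power series $\Phi$ and every $\lambda\in\G_n$,
\begin{equation}\label{pieri}
D_\lambda(\phi\Phi)=\sum_{\mu\in\G_n:\ \mu\subset\lambda}W_\phi(\lambda,\mu)\,D_\mu(\Phi),\qquad W_\phi(\lambda,\mu)=\prod_{i=1}^n\omega_i(\mu_i),
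\end{equation}
where $\mu\subset\lambda$ means that $\mu_i\le\lambda_i$ for all $i$, and
\[
\omega_i(m)=\begin{cases}\phi_{\lambda_i-m},&\lambda_{i+1}\le m\le\lambda_i,\\[2pt]
\kappa\, b^{\lambda_i-\lambda_{i+1}}p^{\lambda_{i+1}-1-m},&0\le m<\lambda_{i+1}.\end{cases}
\]
\end{prop}

\begin{proof}
We have $\phi\cdot(1+(p-b)w)=\phi\cdot\frac{1-bz}{1-pz}=\phi_0+\kappa w$. Also, for each $d\ge0$, we have $\phi=\sum_{m\le d}\phi_mz^m+(bz)^d(\phi-\phi_0)$. Together these give
\begin{equation}\label{key}
\phi+(p-b)(bz)^d\,w\phi=\sum_{m=0}^d\phi_mz^m+\kappa\,(bz)^d\,w .
\end{equation}

Let $\bv_i(m)$ be the row vector $(F_{i-j}(m))_{j=1}^n$, and let $\tilde\bv_i(m)$ be the same vector for $\phi\Phi$. Take $d=\lambda_i-\lambda_{i+1}$, multiply \eqref{key} by $w^{i-j}\Phi$, and extract the coefficient of $z^{\lambda_i}$:
\[
\tilde\bv_i(\lambda_i)+(p-b)b^d\,\tilde\bv_{i+1}(\lambda_{i+1})
=\sum_{m=\lambda_{i+1}}^{\lambda_i}\phi_{\lambda_i-m}\bv_i(m)+\kappa b^d\,\bv_{i+1}(\lambda_{i+1})=:\br_i .
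\]
For $i=n$ the terms with index $n+1$ vanish by \eqref{rec}. The left-hand sides arise from the rows of $D_\lambda(\phi\Phi)$ by a unitriangular transformation, so $D_\lambda(\phi\Phi)=\det(\br_1,\dots,\br_n)$.

Expand this determinant by linearity, from the bottom row upwards. The last row is $\sum_{m=0}^{\lambda_n}\omega_n(m)\bv_n(m)$. Suppose that in row $i+1$ we have chosen the term $\bv_{i+1}(\mu_{i+1})$, where $\mu_{i+1}\le\lambda_{i+1}$. Iterating \eqref{rec} gives
\[
\bv_{i+1}(\lambda_{i+1})=p^{\lambda_{i+1}-\mu_{i+1}}\bv_{i+1}(\mu_{i+1})+\sum_{m=\mu_{i+1}}^{\lambda_{i+1}-1}p^{\lambda_{i+1}-1-m}\bv_i(m).
\]
The first term is a multiple of row $i+1$ and can be dropped. Thus $\br_i$ can be replaced by $\sum_{m=\mu_{i+1}}^{\lambda_i}\omega_i(m)\bv_i(m)$. On reaching the top row we obtain \eqref{pieri}.
\end{proof}

\subsection{The systems $M_n^\Phi$}

\begin{theo}\label{thm:main}
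If $\Phi\in\calF$, then the $M^\Phi_n$ are probability measures satisfying \eqref{coh}.
\end{theo}

\begin{proof}
The factor \eqref{factor} has the above form, with
\[
\phi_0=\frac{1+x}{1+y},\qquad\phi_1=\frac{y-x}{(1+y)^2},\qquad b=\frac y{1+y},\qquad\kappa=\frac{p-(1-p)x}{1+y}.
\]
These four numbers are nonnegative, so $W_\phi\ge0$. Starting from $D_\lambda(1)\ge0$ and applying Proposition \ref{prop:factor} repeatedly, we get $D_\lambda\ge0$ for finite products of factors. Uniform convergence implies convergence of Taylor coefficients. Hence $D_\lambda(\Phi)\ge0$, and so $M_n^\Phi(\lambda)\ge0$, for all $\Phi\in\calF$.

In particular, the Taylor coefficients $D_{(m)}(\Phi)$ of $\Phi$ are nonnegative. Their sum is $\lim_{t\uparrow1}\Phi(t)=\Phi(1)=1$. So \eqref{harm} holds at $t=1$, and after multiplication by $G_\mu(1^n)$ it is \eqref{coh}. Summing \eqref{coh} over $\mu$ and using \eqref{branch} shows that all $M^\Phi_n$ have the same total mass as $M^\Phi_0$, which is $1$.
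\end{proof}

\begin{rem}
Taking $\Phi=1$ in \eqref{pieri} gives $D_{(1,1)}(\phi)=\kappa\phi_1$. So the bound $x\le\frac p{1-p}$ is necessary for a single nonconstant factor. Up to normalization and a change of parameters, $W_\phi$ is the branching coefficient of \cite[Theorem 8.6]{Yel17}, which \cite{GK} takes as an input.
\end{rem}

\section{Asymptotic analysis}\label{sec:asym}

This section is needed only for Theorem \ref{B}.

\subsection{The polynomials $g_\nu$}
Let $\psi_0(u)=1$ and $\psi_m(u)=(u-p)u^{m-1}$ for $m\ge1$, so that $\sum_m\psi_m(u)z^m=\frac{1-pz}{1-uz}$. For $\nu\in\G_k$ define recursively
\begin{equation}\label{gdef}
g_\varnothing=1,\qquad g_\nu(u_1,\dots,u_k)=\sum_{\mu\preceq\nu}g_\mu(u_1,\dots,u_{k-1})\prod_{j=1}^k\psi_{\nu_j-\mu_j}(u_k).
\end{equation}
Write $\Delta(u)=\prod_{i<j}(u_i-u_j)$. The next formula is known \cite{HJKSS}; we include its short proof.

\begin{lem}\label{lem:alt}
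$\Delta(u)\,g_\nu(u)=\det\bigl[(u_i-p)^{k-j}\psi_{\nu_j}(u_i)\bigr]_{i,j=1}^k$.
\end{lem}

\begin{proof}
Summing a geometric progression, for $0\le c\le d$ and $t\ne0,p$ we get
\[
(u-p)\psi_d(u)-(t-p)\frac{\psi_d(t)}{\psi_c(t)}\psi_c(u)=(u-t)\sum_{m=c}^d\psi_{d-m}(t)\psi_m(u).
\]
Take $t=u_k$ and $(c,d)=(\nu_{j+1},\nu_j)$. Subtracting from each column $j<k$ a multiple of the original next column turns its entries into $(u_i-u_k)(u_i-p)^{k-1-j}\sum_{m=\nu_{j+1}}^{\nu_j}\psi_{\nu_j-m}(u_k)\psi_m(u_i)$. The last row becomes $(0,\dots,0,\psi_{\nu_k}(u_k))$. Now use linearity in the columns and induction on $k$.
\end{proof}

\subsection{A local limit theorem}
Let $H$ and $R$ be one of the pairs
\begin{equation}\label{HR}
H(u)=\frac{1-p}{1-u},\quad R=1,\qquad\text{or}\qquad H(u)=1-p+u,\quad R=\infty .
\end{equation}
Fix $R>t_1\ge\dots\ge t_k>p$. Then $H(t_iz)/H(t_i)$ is the generating function of a geometric or a Bernoulli law. Let $a_i$ and $\sigma_i^2$ be its mean and variance.

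A \emph{block} is a maximal set of indices with equal $t_i$. Write $i\sim j$ if $i<j$ and $t_i=t_j$, and put $q_i=\#\{j:i\sim j\}$. The block GUE law of $(t_1,\dots,t_k)$ has density
\begin{equation}\label{rho}
\rho(\xi)=\frac{V(\xi)^2\,e^{-|\xi|^2/2}}{(2\pi)^{k/2}\prod_iq_i!},\qquad V(\xi)=\prod_{i\sim j}(\xi_i-\xi_j),
\end{equation}
on the cone $\{\xi\in\mathbb R^k:\xi_i>\xi_j\text{ for }i\sim j\}$.

\begin{prop}\label{prop:llt}
Suppose that for each $n$ the numbers $C_n(\nu)\ge0$ satisfy
\begin{equation}\label{cauchy}
\sum_{\nu\in\G_k}C_n(\nu)\,g_\nu(u)=\prod_{i=1}^kH(u_i)^n\qquad\text{for all }u\in(p,R)^k .
\end{equation}
If $\nu$ has the law $C_n(\nu)g_\nu(t)\prod_iH(t_i)^{-n}$, then $\bigl(\frac{\nu_i-a_in}{\sigma_i\sqrt n}\bigr)_{i\le k}$ converges in distribution to $\rho$.
\end{prop}

\begin{proof}
\emph{Step 1: inversion.} If $|u|\le\tau$ and $\tau>p$, then $|\psi_m(u)|\le\frac{\tau+p}{\tau-p}\psi_m(\tau)$. Each term of $g_\nu$ has at most $k^2$ factors $\psi$. Hence the series \eqref{cauchy} converges locally uniformly on the complex polydisk $|u_i|<R$, and the identity extends there. We claim that
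\begin{equation}\label{inv}
C_n(\nu)=\oint\cdots\oint\Delta(u)\prod_{i=1}^k\frac{H(u_i)^n}{u_i^{\nu_i}(u_i-p)^{k-i+1}}\frac{du_i}{2\pi\ii},
\end{equation}
where the contours are the circles $|u_i|=t_i$. Substitute \eqref{cauchy} into the integral. By Lemma \ref{lem:alt} the coefficient of $C_n(\mu)$ is $\det A$, where
\[
A_{ij}=\oint_{|u|=t_i}(u-p)^{i-j-1}\psi_{\mu_j}(u)\,u^{-\nu_i}\frac{du}{2\pi\ii}.
\]
If $\mu_h>\nu_h$ for some $h$, then the integrand is a polynomial for all $i\ge h\ge j$, so $\det A=0$. Otherwise $\mu\subset\nu$. The integrand behaves like $u^{i-j-1+\mu_j-\nu_i}$ at infinity and has no poles outside the contour. So $A_{ij}=0$ for $i<j$, and $A_{ii}$ is the indicator of $\mu_i=\nu_i$. This proves \eqref{inv}.

Now fix $\xi$ in the cone and take $\nu_i=\lfloor a_in+\sigma_i\sqrt n\,\xi_i\rfloor$. For large $n$ this is a partition with positive parts. Put
\[
K_n=\frac{\prod_i(t_i-p)^{k-i+1}t_i^{\nu_i-1}}{\prod_{t_i>t_j}(t_i-t_j)}\prod_{i\sim j}\frac{\sigma_i\sqrt n}{t_i}.
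\]

\emph{Step 2: the integral.} Substitute $u_i=t_i\exp\bigl(\ii\theta_i/(\sigma_i\sqrt n)\bigr)$, $|\theta_i|\le\pi\sigma_i\sqrt n$, in \eqref{inv}. As in the classical local limit theorem, $(H(u_i)/H(t_i))^n(u_i/t_i)^{-\nu_i}$ tends to $e^{-\theta_i^2/2-\ii\theta_i\xi_i}$, and its modulus is at most $e^{-c\theta_i^2}$ for some $c>0$. For $i\sim j$, the quantity $(u_i-u_j)\sigma_i\sqrt n/t_i$ tends to $\ii(\theta_i-\theta_j)$, and its modulus is at most $|\theta_i-\theta_j|$. Finally, $|u_i-p|\ge t_i-p>0$. By dominated convergence,
\begin{equation}\label{limC}
K_nC_n(\nu)\prod_i\frac{\sigma_i\sqrt n}{H(t_i)^n}\longrightarrow\int_{\mathbb R^k}V(\ii\theta)\prod_ie^{-\theta_i^2/2-\ii\theta_i\xi_i}\frac{d\theta_i}{2\pi}=\frac{V(\xi)\,e^{-|\xi|^2/2}}{(2\pi)^{k/2}} .
\end{equation}
For the equality, write $V$ as a product of Vandermonde determinants. The one-dimensional integral of $(\ii\theta_i)^m$ is $(2\pi)^{-1/2}e^{-\xi_i^2/2}$ times a monic polynomial in $\xi_i$ of degree $m$.

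\emph{Step 3: the determinant.} Let $f_{ij}(u)=(u-p)^{k-j+1}u^{\nu_j-1-a_in}$ for $u>0$. It depends on $i$ only through the block of $i$. Lemma \ref{lem:alt} and l'H\^opital's rule give
\[
g_\nu(t)\prod_it_i^{-a_in}=\frac{\det\bigl[f_{ij}^{(q_i)}(t_i)/q_i!\bigr]}{\prod_{t_i>t_j}(t_i-t_j)} .
\]
The term of a permutation $\pi$ has modulus at most $\exp\bigl(n\sum_i(a_{\pi(i)}-a_i)\ln t_i+O(\sqrt n)\bigr)$. The mean $a_i$ is a strictly increasing function of $t_i$. By the rearrangement inequality, the term is therefore exponentially small unless $\pi$ preserves each block. Such small terms are negligible, since $\ln\bigl(K_n\prod_it_i^{-a_in}\bigr)=O(\sqrt n)$. For $i,j$ in the same block, the exponent of $u$ in $f_{ij}$ is $\sigma_i\sqrt n\,\xi_j+O(1)$, so
\[
f_{ij}^{(q_i)}(t_i)=f_{jj}(t_j)\Bigl(\frac{\sigma_i\sqrt n}{t_i}\Bigr)^{q_i}\bigl(\xi_j^{q_i}+o(1)\bigr).
\]
Each diagonal block thus produces a Vandermonde determinant, and
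\begin{equation}\label{limg}
g_\nu(t)/K_n\longrightarrow V(\xi)\Big/\prod_iq_i! .
\end{equation}

Multiplying \eqref{limC} and \eqref{limg}, we see that the probability of $\nu$, times $\prod_i\sigma_i\sqrt n$, tends to $\rho(\xi)$. Since $\rho$ has total mass $1$, Scheff\'e's lemma completes the proof.
\end{proof}

\section{Hook-supported systems}\label{sec:finite}

\subsection{Limit law}
The product \eqref{PhiAB} contains three kinds of factors $\phi$, all of the form \eqref{factor}. We read off their weights from Proposition \ref{prop:factor}. Recall that $\lambda/\mu$ is a horizontal (vertical) strip if it has at most one box in each column (row).

\smallskip
\emph{Row factors.} For a parameter $\alpha$ let $t=\frac\alpha{1+\alpha}$, and take the first $H$ in \eqref{HR}. Then $\phi=H(t)^{-1}\frac{1-pz}{1-tz}$ and $\kappa=0$. Hence $W_\phi(\lambda,\mu)=H(t)^{-n}\prod_i\psi_{\lambda_i-\mu_i}(t)$ if $\lambda/\mu$ is a horizontal strip, and $W_\phi=0$ otherwise. The law with generating function $H(tz)/H(t)$ has mean $\alpha$ and variance $\alpha(1+\alpha)$.

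\smallskip
\emph{Column factors.} For $\beta<1$ let $t=\frac{(1-p)\beta}{1-\beta}$, and take the second $H$. Then $\phi=H(t)^{-1}(1+(t-p)z)$, so $b=0$ and $\kappa=t/H(t)$. If $\omega_i(\mu_i)\ne0$, then either $\mu_i\ge\lambda_i-1$ or $\lambda_i=\lambda_{i+1}$. Since $\mu_i\ge\mu_{i+1}$, induction from the bottom row shows that $W_\phi$ is supported on vertical strips. Apart from the factor $H(t)^{-n}$, the lowest box in each column of the strip contributes $t-p$, and every other box contributes $t$. Hence $W_\phi(\lambda,\mu)=H(t)^{-n}\prod_j\psi_{\lambda'_j-\mu'_j}(t)$ on vertical strips. The corresponding mean and variance are $\beta$ and $\beta(1-\beta)$.

\smallskip
\emph{Shifts.} For $\beta=1$ we have $\phi=z$, so $b=\phi_0=0$ and $\phi_1=\kappa=1$. The same argument shows that $W_\phi(\lambda,\mu)$ is the indicator of $\lambda=\mu+(1,\dots,1)$.

\smallskip
In particular, a diagram in the support of $M_n^{\calA,\calB}$ is built from $k$ horizontal strips followed by $l$ vertical strips. It therefore lies in the \emph{hook} $\{\lambda:\lambda_{k+1}\le l\}$.

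\begin{theo}\label{thm:clt}
Under $M_n^{\calA,\calB}$ the first $s$ columns have length $n$, and each vector in \eqref{vectors} converges in distribution to its block GUE law.
\end{theo}

\begin{proof}
Write $\Phi=\Phi_1\Phi_2$, where $\Phi_1$ is the product of the row factors, with parameters $t_1,\dots,t_k$. By \eqref{pieri} and \eqref{gdef}, $D_\nu(\Phi_1)=g_\nu(t)\prod_iH(t_i)^{-n}$ if $\nu$ has at most $k$ nonzero parts, and $D_\nu(\Phi_1)=0$ otherwise. Let $W$ be the matrix product of the $W_\phi$ over the factors of $\Phi_2$. The weights
\[
G_\lambda(1^n)\,W(\lambda,\nu)\,D_\nu(\Phi_1),\qquad\lambda,\nu\in\G_n,
\]
are nonnegative, and their sum over $\nu$ is $M_n^\Phi(\lambda)$. So they define a coupling of $\lambda$ with a random $\nu$. The law of $\nu$ is $C_n(\nu)g_\nu(t)\prod_iH(t_i)^{-n}$, where $C_n(\nu)=\sum_\lambda G_\lambda(1^n)W(\lambda,\nu)$ does not depend on $t$. We put $C_n(\nu)=0$ for diagrams with more than $n$ rows.

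By Theorem \ref{thm:main} this law has mass $1$ for every $t\in(p,R)^k$, which is \eqref{cauchy}. So Proposition \ref{prop:llt} applies to $\nu$. Since $\lambda/\nu$ consists of $l$ vertical strips, $0\le\lambda_i-\nu_i\le l$, and the claim for rows follows.

For columns, let $\Phi_1$ be the product of the $l-s$ column factors. Now $D_\nu(\Phi_1)=g_{\nu'}(t)\prod_iH(t_i)^{-n}$, and the same argument applies Proposition \ref{prop:llt} to $\nu'$. The diagram $\lambda$ is obtained from $\nu$ by adding $k$ horizontal strips and then making $s$ shifts. Hence $\lambda'_1=\dots=\lambda'_s=n$ and $0\le\lambda'_{s+j}-\nu'_j\le k$ for $j\ge1$.
\end{proof}

\subsection{Extremality}\label{sec:extreme}

\begin{theo}\label{thm:extreme}
Let $\Phi\in\calF$, and suppose that all $M_n^\Phi$ are supported on one hook $\{\lambda_{k+1}\le l\}$. Then the system $M^\Phi$ is extreme. In particular, every $M^{\calA,\calB}$ is extreme.
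\end{theo}

\begin{proof}
For a coherent system $P$ set
\[
S_n^P(z_1,\dots,z_n)=\sum_{\lambda\in\G_n}P_n(\lambda)\frac{G_\lambda(z_1,\dots,z_n)}{G_\lambda(1^n)} .
\]
By \eqref{Gone} and \eqref{branch}, the ratios have modulus at most $\bigl(\frac{1+p}{1-p}\bigr)^{n^2}$ for $|z_i|\le1$. So the series converges uniformly on the closed polydisk, and its values on $[0,1]^n$ determine its Taylor expansion and hence $P_n$. The function $S^P_n$ is symmetric, and \eqref{coh} gives $S^P_{n+1}(z_1,\dots,z_n,1)=S^P_n(z_1,\dots,z_n)$. For $M=M^\Phi$ we have $S_n^M=\prod_i\Phi(z_i)$.

Give a path $\varnothing=\lambda^{(0)}\preceq\dots\preceq\lambda^{(N)}$ the probability
\[
\frac{P_N(\lambda^{(N)})}{G_{\lambda^{(N)}}(1^N)}\prod_{j=1}^NG_{\lambda^{(j)}/\lambda^{(j-1)}}(1),
\qquad\text{and let}\qquad
X_j(z)=\frac{G_{\lambda^{(j)}/\lambda^{(j-1)}}(z)}{G_{\lambda^{(j)}/\lambda^{(j-1)}}(1)},\quad z\in[0,1].
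\]
By \eqref{branch}, $\E_P\prod_{j=1}^NX_j(z_j)=S_N^P(z_1,\dots,z_N)$. Setting the unused variables to $1$ and using symmetry, we get
\begin{equation}\label{exch}
\E_P\bigl[X_{j_1}(z_1)\cdots X_{j_n}(z_n)\bigr]=S_n^P(z_1,\dots,z_n)\qquad\text{for distinct }j_1,\dots,j_n .
\end{equation}

If $\mu\preceq\lambda$ and $\lambda_{i+1}<\mu_i$, then $\mu_{i+1}<\mu_i$. For $\mu$ in the hook there are at most $k+l$ such $i$. Thus $0\le X_j(z)\le(1-p)^{-k-l}$ almost surely under $M$.

Fix $z\in[0,1]^n$, take $N=nJ$, and put $Y_h=\prod_{i=1}^nX_{hn+i}(z_i)$ for $0\le h<J$. Under $M$ these variables are bounded by a constant independent of $J$. By \eqref{exch} they have mean $S_n^M(z)$ and are uncorrelated. Their average $\overline Y$ therefore has variance $O(1/J)$.

Now let $M=\varepsilon P+(1-\varepsilon)Q$, where $P,Q$ are coherent and $0<\varepsilon<1$. The path probabilities of $P$ are at most $\varepsilon^{-1}$ times those of $M$, and $\E_P\overline Y=S_n^P(z)$ by \eqref{exch}. Hence
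\[
\bigl(S_n^P(z)-S_n^M(z)\bigr)^2\le\E_P\bigl(\overline Y-S_n^M(z)\bigr)^2\le\varepsilon^{-1}\E_M\bigl(\overline Y-S_n^M(z)\bigr)^2=O(1/J).
\]
Letting $J\to\infty$ gives $S_n^P=S_n^M$ on $[0,1]^n$ for every $n$. So $P=M$.
\end{proof}

\section{Open questions}\label{sec:open}

Two questions from \cite{GK} are not settled here: whether $M^\Phi$ is extreme for every $\Phi\in\calF$, and whether every extreme system has this form. In the proof of Theorem \ref{thm:extreme} the hook serves only to bound the variables $X_j$. For $\Phi(z)=\frac{1-p}{1-pz}$, which corresponds to TASEP with geometric jumps, the number of corners of the diagram is unbounded, and this bound is lost.

\end{document}
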